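\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Exp{\mathbf{E}}
\def\Pr{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pbis}{p_{\mathrm{bis}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Gnd}{\mathcal{G}_{n,d}}
\newcommand{\Pnd}{\mathcal{P}_{n,d}}
\allowdisplaybreaks

\title{The threshold for Jaeger-type orientations\\ of random regular graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $p$-orientation of a $d$-regular graph gives each vertex in-degree $p$ or out-degree $p$. A graph on $n$ vertices can have one only if some bisection leaves at most $pn$ edges uncut. Define $b(d)$ so that a maximum bisection of a random $d$-regular graph leaves $(b(d)+o(1))n$ edges uncut. We prove that the threshold for $p$-orientations lies at $b(d)+(16/27)^{d/4+o(d)}$. Previously it had been located to within an additive constant. As a consequence, the bisection bound gives exactly the least possible $p$ for all but $O(\sqrt D)$ degrees $d\le D$.
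\end{abstract}

\section{Introduction}\label{s:intro}

Jaeger~\cite{jaeger} conjectured that every $4p$-edge-connected $(4p+1)$-regular graph can be oriented so that all in-degrees belong to $\{p,3p+1\}$. Han, Li, Wu and Zhang~\cite{HLWZ} disproved this for each $p\ge3$, but the statement survives for typical graphs.

Write $\Gnd$ for a uniformly random $d$-regular graph on $[n]=\{1,\dots,n\}$. The degree $d$ is always fixed, and an event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to~1 as $n\to\infty$ through the even integers. That $\mathcal{G}_{n,4p+1}$ a.a.s.\ has an orientation of Jaeger's kind was shown by Alon and Pra{\l}at~\cite{AP} for large $p$, by Pra{\l}at and Wormald~\cite{PW} for $p=1$, and by Delcourt, Huq and Pra{\l}at~\cite{DHP} for $p=2$.

Greenhill, Isaev and Lewis~\cite{GIL} let $d$ and $p$ vary independently. For an integer $1\le p\le d/2$, a \emph{$p$-orientation} of a $d$-regular graph is an orientation with all in-degrees in $\{p,d-p\}$. Their main result~\cite[Theorem~1.3]{GIL} states that a.a.s.\ $\Gnd$ has no $p$-orientation if $\binom dp\le 2^{d/2-1}$, and a.a.s.\ has one if $p\le4$ and $((d-2p)^2-d)^2<d^2(d-1)$.

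They also identified an obstruction. A \emph{bisection} splits the vertices into two equal parts, and its \emph{size} is the number of edges between the parts. Let $B(G)$ be the maximum size of a bisection of $G$. A $p$-orientation with $p<d/2$ forces $B(G)\ge(d/2-p)n$. Let $\pbis(d)$ be the least positive integer $p$ for which $\Gnd$ a.a.s.\ satisfies this inequality, and let $p^*(d)$ be the least $p$ for which $\Gnd$ a.a.s.\ has a $p$-orientation. It was conjectured in~\cite[Conjecture~1.5]{GIL} that
\begin{equation}\label{eq:jafari}
\pbis(d)\le p^*(d)\le\pbis(d)+1\qquad\text{for all } d\ge3.
\end{equation}
Jafari~\cite[Theorems~1.1 and~1.3]{jafari} recently proved \eqref{eq:jafari}, together with the a.a.s.\ version of Jaeger's conjecture for every $p$.

We determine, for large $d$, how far the bisection condition is from being sufficient. By a theorem of Huang~\cite{huang}, there is a constant $b(d)$ such that $B(\Gnd)/n\to d/2-b(d)$ in probability. The bisection condition therefore requires $p\ge b(d)$. It is known that
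\begin{equation}\label{eq:b-bounds}
\frac d4-\frac{\sqrt{d\log2}}2\le b(d)\le\frac d4-\frac{\sqrt d}{\pi}.
\end{equation}
The lower bound comes from the first moment calculation of Bollob\'as~\cite{bollobas} (see \cite[Section~1.1]{GIL}), and the upper bound is due to Lyons~\cite[Theorem~4.1]{lyons}. Dembo, Montanari and Sen~\cite{DMS} showed that $b(d)=d/4-\mathsf{P}_*\sqrt{d/4}+o(\sqrt d)$, where $\mathsf{P}_*\approx0.7632$ is the Parisi constant. Throughout the paper, let
\[
\gamma:=(16/27)^{1/4}=2\cdot3^{-3/4}\approx0.877 .
\]

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1/10)$ there exists $d_0$ such that the following hold for all integers $d\ge d_0$ and $1\le p\le d/2$.
\begin{itemize}
\item[\emph{(i)}] If $p\le b(d)+(\gamma-\eps)^d$ then a.a.s.\ $\Gnd$ has no $p$-orientation.
\item[\emph{(ii)}] If $p\ge b(d)+(\gamma+\eps)^d$ then a.a.s.\ $\Gnd$ has a $p$-orientation.
\end{itemize}
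\end{theorem}

We also show that $b(d)$ is seldom this close to an integer. This decides between the two values in \eqref{eq:jafari} for almost every degree. Call $d$ \emph{exceptional} if $p^*(d)\ne\pbis(d)$.

\begin{theorem}\label{thm:equal}
No two sufficiently large exceptional degrees have the same value of $d-4\pbis(d)$. Moreover, $p^*(d)=\pbis(d)$ for all but at most $2\sqrt{D\log2}+O(1)$ degrees $d\le D$.
\end{theorem}

Monotonicity in $d$ was left open in~\cite[Section~1]{GIL}. For large degrees it follows from Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:monotone}
For all sufficiently large $d$ we have $p^*(d)\le p^*(d+1)$.
\end{corollary}

The paper is arranged as follows. Section~\ref{ss:gap} states a real-valued form of Theorem~\ref{thm:main} and compares it with earlier bounds. Section~\ref{s:prelim} reduces Theorem~\ref{thm:main} to that form and introduces switchings in the configuration model. The negative result is proved in Section~\ref{s:lower} and the positive result in Section~\ref{s:upper}, with one structural lemma postponed to Appendix~\ref{s:structure}. Theorem~\ref{thm:equal} and Corollary~\ref{cor:monotone} are proved in Section~\ref{s:exceptional}.

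\subsection{The gap from the maximum bisection bound}\label{ss:gap}

We identify bisections with the elements of $\Sigma:=\{\sigma\in\{-1,1\}^n:\sum_v\sigma_v=0\}$. For $S\subseteq[n]$, put $\sigma(S):=\sum_{v\in S}\sigma_v$, let $e(S)$ be the number of edges inside $S$, and let $\partial(S)$ be the number of edges with exactly one end in $S$. As in~\cite{jafari}, the \emph{cut ratio} $q(G)$ is the largest real number $k$ such that some $\sigma\in\Sigma$ satisfies
\begin{equation}\label{eq:cut}
\partial(S)\ge k\,|\sigma(S)|\qquad\text{for all } S\subseteq[n].
\end{equation}
A $p$-orientation exists precisely when $q(G)\ge d-2p$; see Lemma~\ref{lem:reduction}. Taking $S=\sigma^{-1}(1)$ shows that the \emph{gap}
\[
\ell(G):=2B(G)/n-q(G)
\]
is nonnegative.

\begin{theorem}\label{thm:gap}
For every $\eps\in(0,1/10)$ and all sufficiently large $d$, a.a.s.
\[
(\gamma-\eps)^d\le\ell(\Gnd)\le(\gamma+\eps)^d .
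\]
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|l|}\hline
Degrees & $\ell(\Gnd)$, a.a.s. & Reference\\\hline
$d\ge21$ & $<2$ & \cite[Section~1.3]{jafari}\\
odd $d\ge2501$ & $<1$ & \cite[Theorem~1.4]{jafari}\\
large odd $d$ & $<1/2$ & \cite[Theorem~1.4]{jafari}\\
large $d$ & $=(16/27)^{d/4+o(d)}$ & Theorem~\ref{thm:gap}\\\hline
\end{tabular}
\caption{Bounds on the gap.}\label{t:gap}
\end{table}

Table~\ref{t:gap} lists Jafari's bounds for comparison. Those for odd $d$ are stated in~\cite{jafari} in terms of the circular flow number $\phi(G)$, which equals $2+2/(q(G)-1)$ when $d$ is odd and $q(G)>d/3$; see~\cite[Lemma~2.1]{jafari}. They place $\phi(\Gnd)$ within $O(d^{-2})$ of the lower bound $2+2/(2B(G)/n-1)$ of Li and Li (see~\cite[Section~1.2]{jafari}). By Theorem~\ref{thm:gap} and \eqref{eq:b-bounds}, the difference is in fact a.a.s.\ $\gamma^{d+o(d)}$.

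The constant $\gamma$ has a simple explanation. We have $q(\Gnd)\approx d/2$. So removing a vertex from $S=\sigma^{-1}(1)$ lowers $\partial(S)/\sigma(S)$ when more than about $3d/4$ of the edges at that vertex are cut. For a bisection chosen independently of the graph, the proportion of such vertices is $\gamma^{d+o(d)}$. The work lies in showing that this remains true when the bisection is optimised. The bounds in~\cite{jafari} come from a first moment count over all large bisections. We instead use maximality, together with the invariance of the model under random switchings.

Our results do not show that $p^*(d)=\pbis(d)$ for \emph{every} large $d$, although we expect this to be true. By Theorem~\ref{thm:main}, a large degree $d$ is exceptional if the interval $(b(d),\,b(d)+(\gamma-\eps)^d]$ contains an integer, and is not exceptional if $[b(d),\,b(d)+(\gamma+\eps)^d)$ contains none. What remains is thus a question about the distance from the constants $b(d)$ to the integers. We do not estimate $d_0$, and we settle none of the small cases left open in~\cite[Table~1]{GIL}.

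\section{Preliminaries}\label{s:prelim}

We begin by reducing Theorem~\ref{thm:main} to Theorem~\ref{thm:gap}. The first statement below is standard; see also~\cite[Lemma~2.1]{jafari}.

\begin{lemma}\label{lem:reduction}
A $d$-regular graph $G$ of even order has a $p$-orientation if and only if $q(G)\ge d-2p$. Hence Theorem~\emph{\ref{thm:gap}} implies Theorem~\emph{\ref{thm:main}}.
\end{lemma}

\begin{proof}
By Hakimi's theorem~\cite{hakimi}, integers $(o_v)$ with sum $|E(G)|$ are the out-degrees of an orientation if and only if $\sum_{v\in S}o_v\ge e(S)$ for every $S$. Let $k=d-2p$. The case $k=0$ is Eulerian, so assume that $k>0$ and take $o_v=(d+k\sigma_v)/2$ with $\sigma_v=\pm1$. The condition on the sum says that $\sigma\in\Sigma$. Also $\sum_{v\in S}o_v-e(S)=(\partial(S)+k\sigma(S))/2$. Considering $S$ together with its complement gives \eqref{eq:cut}.

Since $2B(\Gnd)/n\to d-2b(d)$ in probability, the upper bound in Theorem~\ref{thm:gap} gives Theorem~\ref{thm:main}(ii). The lower bound, applied with $\eps/2$, gives Theorem~\ref{thm:main}(i), because $(\gamma-\eps/2)^d>2(\gamma-\eps)^d$ for large $d$.
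\end{proof}

From now on $\eps\in(0,1/50]$ is fixed, $d$ is sufficiently large in terms of $\eps$, and $n$ is sufficiently large in terms of $d$. Unless we say otherwise, asymptotic notation refers to $n\to\infty$ and implied constants may depend on $d$.

In the configuration model each vertex $v\in[n]$ is a cell of $d$ ordered \emph{points}. A \emph{pairing} $F$ is a perfect matching of the $dn$ points, and $\Pnd$ denotes a uniformly random pairing. We write $F(x)$ for the partner of the point $x$. The multigraph defined by $\Pnd$ is simple with probability bounded away from zero, and conditioned on this event it is distributed as $\Gnd$; see~\cite[Section~2]{wormald}. So a.a.s.\ statements pass from $\Pnd$ to $\Gnd$.

A point $x$ inherits the sign $\sigma_x$ of its vertex. Let $C_F(\sigma)$ be the number of pairs \emph{cut} by $\sigma$, that is, whose points have opposite signs. Thus $B(F)=\max_{\sigma\in\Sigma}C_F(\sigma)$. Maxima over $\sigma$ are taken over $\Sigma$ unless another range is shown.

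\subsection{Switchings and concentration}\label{ss:switchings}

For points $x,y$, the \emph{switching} at $(x,y)$ exchanges the labels $x$ and $y$. Denote the resulting pairing by $F^{xy}$. If $y\in\{x,F(x)\}$ then $F^{xy}=F$. Otherwise $\{x,F(x)\}$ and $\{y,F(y)\}$ are replaced by $\{x,F(y)\}$ and $\{y,F(x)\}$. Define
\[
\xi_{xy}(\sigma):=\tfrac12(\sigma_x-\sigma_y)(\sigma_{F(x)}-\sigma_{F(y)})\in\{-2,0,2\}.
\]
Then
\begin{equation}\label{eq:switch}
C_{F^{xy}}(\sigma)=C_F(\sigma)+\xi_{xy}(\sigma)\qquad\text{whenever } y\ne F(x).
\end{equation}
Each map $F\mapsto F^{xy}$ is a bijection. Hence \emph{any sequence of switchings chosen independently of $F$ preserves the uniform distribution}.

If a switching changes a function $f$ on $\Pnd$ by at most $c$ then, by~\cite[Theorem~2.19]{wormald},
\begin{equation}\label{eq:azuma}
\Pr(|f-\Exp f|\ge t)\le2\exp\big(-t^2/(dnc^2)\big).
\end{equation}
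Combining this with the bounded differences inequality gives the following.

\begin{lemma}\label{lem:conc}
Let $f$ depend on $O(1)$ uniform pairings on $O(n)$ points and on $O(n)$ further random variables, all independent. Suppose that $f$ changes by $O(1)$ under one switching, or when one of the further variables is altered. Then a.a.s.\ $|f-\Exp f|\le n^{2/3}$.
\end{lemma}

Put $\delta:=11/\sqrt d$ and
\[
u(\sigma,\tau):=\frac1{dn}\sum_x\sigma_x\tau_{F(x)},
\]
where the sum is over all points. Call $F$ \emph{typical} if $|u(\sigma,\tau)|\le\delta$ for all $\sigma\in\{-1,1\}^n$ and $\tau\in\Sigma$. For such $\sigma,\tau$ the sum has mean $O(1)$ and changes by at most $8$ under a switching. Apply \eqref{eq:azuma} with $t=10\sqrt d\,n$ and take a union bound. Since $100/64>\log4$, we find that $\Pnd$ is a.a.s.\ typical. Every typical pairing satisfies
\begin{equation}\label{eq:typical}
(1-\delta)dn/4\le C_F(\sigma)\le(1+\delta)dn/4\qquad\text{for all }\sigma\in\Sigma.
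\end{equation}

We also need a special case of the inequality of Boucheron, Lugosi and Massart~\cite{BLM} for self-bounding functions.

\begin{lemma}[\cite{BLM}]\label{lem:BLM}
Let $\mathcal D$ be a nonempty family of subsets of $[n]$, let $a_1,\dots,a_N$ be independent random elements of $[n]$, and let $Z=\max_{D\in\mathcal D}|\{i:a_i\in D\}|$. Then for all $s\ge0$,
\[
\Exp\, e^{sZ}\le\exp\big((e^s-1)\,\Exp Z\big).
\]
\end{lemma}

Here the self-bounding property holds because omitting one $a_i$ decreases $Z$ by $0$ or $1$, and these decreases sum to at most $Z$.

\section{Heavy vertices and the lower bound}\label{s:lower}

Let $h:=\lceil(3/4+\eps)d\rceil$. A vertex is \emph{heavy} for $\sigma$ if at least $h$ of its points lie in pairs cut by $\sigma$. To show that nearly maximum bisections cannot avoid heavy vertices, we penalise them one vertex at a time. Define
\[
W_i:=\max_\sigma\Big(C_F(\sigma)-\big|\{v\in[i]: v\text{ is heavy for }\sigma\}\big|\Big).
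\]
Then $W_0=B(F)$ and $W_i-W_{i+1}\in\{0,1\}$.

\begin{lemma}\label{lem:heavy}
If $0\le i<n/d^2$ then $\Pr(W_{i+1}=W_i-1)\ge(\gamma e^{-2\eps})^d$.
\end{lemma}

\begin{proof}
Let $v=i+1$, and let $\mathcal O(F)$ be the set of bisections which attain $W_i$. A point of $v$ is \emph{frozen} if its pair is cut by every member of $\mathcal O(F)$. Let $X=X(F)$ be the number of frozen points. If $X\ge h$ then $v$ is heavy for all members of $\mathcal O(F)$. As the objective is integer-valued, this gives $W_{i+1}=W_i-1$. So it is enough to bound $\Pr(X\ge h)$ from below.

Let $\cE$ be the event that no point of $v$ is paired with a point of a vertex in $[i+1]$. Then $\Pr(\cE)\ge1-d^2(i+1)/(dn-1)\ge1/2$.

Take a typical $F\in\cE$ and a point $x$ of $v$ which is not frozen. Fix $\sigma\in\mathcal O(F)$ with $\sigma_x=\sigma_{F(x)}$. Choose a point $y$ such that $\sigma_y=\sigma_{F(y)}=-\sigma_x$ and neither $y$ nor $F(y)$ belongs to a vertex in $[i]$. By \eqref{eq:typical}, the number of choices for $y$ is at least
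\[
dn/2-C_F(\sigma)-2di\ge(1-2\delta)dn/4 .
\]
Let $F'=F^{xy}$. Then $F'\in\cE$, the pairs meeting $[i]$ are unchanged, and so are the pairs at the other points of $v$. By \eqref{eq:switch}, the objective changes by $\xi_{xy}\le2$, with equality at $\sigma$. Therefore
\[
\mathcal O(F')=\{\tau\in\mathcal O(F):\xi_{xy}(\tau)=2\}.
\]
Every $\tau$ in this set cuts both new pairs and has $\tau_y=-\tau_x$. In particular $x$ is frozen in $F'$, and $X(F')\ge X(F)+1$.

Now we count the triples $(F,x,y)$ which lead to a given $F'$. There are at most $X(F')$ choices for $x$. Fix any $\tau\in\mathcal O(F')$. The point $y$ has sign $-\tau_x$ and lies in a pair of $F'$ cut by $\tau$, so there are at most $C_{F'}(\tau)$ choices for $y$. If any triple exists then $F'$ is one switching away from a typical pairing, so $C_{F'}(\tau)\le(1+2\delta)dn/4$. Finally, $(F',x,y)$ determines $F$.

Let $\kappa:=(1+2\delta)/(1-2\delta)$, and let $g$ be a nonnegative nondecreasing function which does not depend on $n$. Summing the inequality $g(X(F)+1)\le g(X(F'))$ over all triples gives
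\begin{equation}\label{eq:stein}
\Exp\Big[\mathbf 1_{\cE}\big((d-X)\,g(X+1)-\kappa X g(X)\big)\Big]\le o(1),
\end{equation}
where the error term accounts for pairings which are not typical.

As in Stein's method for the binomial distribution, we choose $g$ by a recursion. Let $g(0)=0$, let
\[
g(j+1)=1+\max\Big\{1,\frac{\kappa j}{d-j}\Big\}\,g(j)\qquad\text{for } 0\le j<h,
\]
and let $g(j)=g(h)$ for $j>h$. Then $(d-j)g(j+1)-\kappa jg(j)$ is at least $1$ for $j<h$, and at least $-\kappa d\,g(h)$ for $h\le j\le d$. Hence \eqref{eq:stein} gives
\[
\Pr(X\ge h)\ge\frac{1/2-o(1)}{1+\kappa d\,g(h)},
\qquad\text{where}\qquad
g(h)\le d\,\kappa^d\prod_{d/2<j<h}\frac j{d-j}.
\]
As $d\to\infty$ we have $\kappa\to1$, and the logarithm of the product, divided by $d$, tends to
\[
\int_{1/2}^{3/4+\eps}\log\frac t{1-t}\,dt\le\tfrac34\log3-\log2+\eps\log4=-\log\gamma+\eps\log4 .
\]
Since $\log4<2$, the lemma follows.
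\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:gap}]
Let $I=\lceil n/d^2\rceil$ and $\zeta=(\gamma e^{-3\eps})^d$. Lemma~\ref{lem:heavy} gives $\Exp(B(F)-W_I)\ge2\zeta n$. By Lemma~\ref{lem:conc}, a.a.s.\ $F$ is typical and $W_I\le B(F)-\zeta n$. Assume that this holds and that $F$ defines a simple graph $G$.

Let $\sigma$ satisfy \eqref{eq:cut} with $k=q(G)$, and put $U=\sigma^{-1}(1)$. Replacing $\sigma$ by $-\sigma$ if necessary, we may assume that the set $D$ of heavy vertices in $U$ contains at least half of all heavy vertices. Thus $C_F(\sigma)-2|D|\le W_I$. Applying \eqref{eq:cut} to $U\setminus D$ gives
\[
k(n/2-|D|)\le\partial(U\setminus D)\le C_F(\sigma)-h|D|+(d-h)|D|.
\]
By \eqref{eq:typical} we have $k\le(1+\delta)d/2$, so $2h-d-k\ge(2\eps-\delta/2)d\ge2$. Therefore
\[
kn/2\le C_F(\sigma)-2|D|\le B(G)-\zeta n .
\]
Hence $\ell(G)\ge2\zeta$. This suffices, as $\eps$ can be taken arbitrarily small.
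\end{proof}

\section{Biased vertices and the upper bound}\label{s:upper}

A list $(c_1,\dots,c_d)\in[n]^d$ is \emph{biased} for $\sigma$ if
\[
|\sigma_{c_1}+\dots+\sigma_{c_d}|>(1/2-\eps)d .
\]
A vertex is biased if the list of its neighbours, one for each of its points, is biased. Let $\beta_F(\sigma)$ be the number of biased vertices. We will find a nearly maximum bisection for which $\beta_F(\sigma)/n$ is exponentially small in $d$, and then verify \eqref{eq:cut} for it.

The argument rests on the following description of the set
\[
\cK=\cK(F,N):=\{\sigma\in\Sigma: C_F(\sigma)\ge B(F)-12N\},
\]
which is proved in Appendix~\ref{s:structure}. It says that $\cK$ is covered by few clusters, and that all members of a cluster nearly agree on a random sample of $N$ vertices. It is important that the lower bound on $d$ does not depend on $N/n$.

\begin{lemma}\label{lem:structure}
For every $\alpha\in(0,1)$ there exists $d_1$ such that the following holds for $d\ge d_1$, all sufficiently large $n$ and every integer $1\le N\le n$. With probability at least $1/2$, the pairing $F\in\Pnd$ admits a set $\cN\subseteq\Sigma$ and nonempty sets $(\cC_\tau)_{\tau\in\cN}$ with union $\cK$ such that
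\begin{itemize}
\item[\emph{(a)}] $|\cN|\le2^{\alpha N+2}$;
\item[\emph{(b)}] for each $\tau\in\cN$, the function
\[
Z_\tau(a_1,\dots,a_N):=\max_{\sigma\in\cC_\tau}\big|\{i:\sigma_{a_i}\ne\tau_{a_i}\}\big|
\]
has average at most $\alpha N$ over $[n]^N$.
\end{itemize}
\end{lemma}

For the rest of this section we set
\[
\theta:=\gamma e^{5\eps}<1,\qquad r:=\lceil\theta^dn\rceil,\qquad N:=dr\le n .
\]

\subsection{Random probes}\label{ss:probes}

Let $\mathbf c_1,\dots,\mathbf c_n$ be uniformly random elements of $[n]^d$, independent of each other and of $F$. We call them \emph{probes}. Let $P_t(\sigma)$ be the number of probes among the first $t$ which are biased for $\sigma$.

\begin{lemma}\label{lem:probes}
A.a.s.\ every $\sigma\in\Sigma$ with $C_F(\sigma)\ge B(F)-11N$ satisfies $P_n(\sigma)<2r$.
\end{lemma}

\begin{proof}
Fix a pairing $F$ which satisfies the conclusion of Lemma~\ref{lem:structure} with $\alpha=e^{-2/\eps}\le\eps$. Fix $\tau\in\cN$ and a set of $r$ probes. The entries of these probes are $N$ independent uniform vertices, at which we evaluate $Z_\tau$. Lemma~\ref{lem:BLM} with $s=2/\eps$ gives
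\[
\Pr(Z_\tau>\eps N)\le\exp\big(e^{2/\eps}\alpha N-2N\big)=e^{-N}\le\gamma^N .
\]
Suppose that $Z_\tau\le\eps N$ and that all $r$ probes are biased for some $\sigma\in\cC_\tau$. Then the sums of $\tau$ over the $r$ probes have absolute values totalling at least $(1/2-3\eps)N$. There are $2^r$ choices for the signs of these sums, and the values of $\tau$ at the $N$ entries are independent uniform signs. By Chernoff's bound with parameter $s'=\frac12\log3<1$, this event has probability at most
\[
2^r\big(e^{-s'(1/2-3\eps)}\cosh s'\big)^N\le2^r(\gamma e^{3\eps})^N,
\]
since $e^{-s'/2}\cosh s'=\gamma$.

The number of sets of $r$ probes is $\binom nr\le e^r\theta^{-N}$. So the probability that some $\sigma\in\cK$ has $P_n(\sigma)\ge r$ is at most
\[
e^r\theta^{-N}\cdot4e^{\eps N}\cdot2\cdot2^r(\gamma e^{3\eps})^N=8\big(2e^{1-\eps d}\big)^r=o(1).
\]

Now let $F$ be random again, and define
\[
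f:=\max_\sigma\,\min\big\{C_F(\sigma)-B(F)+12N,\ P_n(\sigma)-r\big\}.
\]
We have shown that $\Pr(f<0)\ge1/2-o(1)$. Lemma~\ref{lem:conc} applies to $f$, so a.a.s.\ $f\le2n^{2/3}<r$. If $C_F(\sigma)\ge B(F)-11N$ then the first entry of the minimum is at least $N\ge r$. Hence the second entry is less than $r$, as required.
\end{proof}

\subsection{From probes to vertices}\label{ss:vertices}

We perturb the bisection problem by offering a reward for each biased probe. If a vertex were often biased at the optimum, then a new probe would often raise the optimum. Lemma~\ref{lem:probes} limits how many times this can happen.

\begin{lemma}\label{lem:biased}
A.a.s.\ there is a bisection $\sigma$ with $C_F(\sigma)-d\,\beta_F(\sigma)\ge B(F)-21N$.
\end{lemma}

\begin{proof}
For $0\le t\le n$, define
\[
H_{F,t}(\sigma):=C_F(\sigma)+5d\,\min\{P_t(\sigma),2r\},\qquad V_t:=\max_\sigma H_{F,t}(\sigma).
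\]
Let $\sigma^{F,t}$ be the first maximiser in some fixed ordering of $\Sigma$. We have
\[
B(F)=V_0\le V_1\le\dots\le V_n\le B(F)+10dr .
\]
So there is a deterministic $t<n$, which we now fix, such that
\begin{equation}\label{eq:jump}
\Pr(V_{t+1}\ge V_t+d)\le10r/n .
\end{equation}

Fix a vertex $v$, with points $x_1,\dots,x_d$. Choose uniform points $y_1,\dots,y_d$, independently of each other, of $F$ and of the probes other than $\mathbf c_{t+1}$. We may take $\mathbf c_{t+1}$ to be the list of vertices containing $F(y_1),\dots,F(y_d)$, since this list is uniform given $F$. Let $F'$ be obtained from $F$ by switching at $(x_1,y_1),\dots,(x_d,y_d)$ in turn. Then $(F',\mathbf c_1,\dots,\mathbf c_t)$ has the same distribution as $(F,\mathbf c_1,\dots,\mathbf c_t)$. With probability $1-O(1/n)$ the $3d$ points $x_j,y_j,F(y_j)$ are distinct. In this case $\mathbf c_{t+1}$ is the list of neighbours of $v$ in $F'$.

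Put $\sigma'=\sigma^{F',t}$. The functions $H_{F,t}$ and $H_{F',t}$ differ by at most $2d$ everywhere, so $H_{F,t}(\sigma')\ge V_t-4d$. In particular,
\[
C_F(\sigma')\ge B(F)-4d-10N\ge B(F)-11N .
\]
On the event of Lemma~\ref{lem:probes} we therefore have $P_n(\sigma')<2r$. If in addition $\mathbf c_{t+1}$ is biased for $\sigma'$, then
\[
V_{t+1}\ge H_{F,t+1}(\sigma')=H_{F,t}(\sigma')+5d\ge V_t+d .
\]
By \eqref{eq:jump}, the probability that $v$ is biased for $\sigma'$ in $F'$ is at most $10r/n+o(1)$, uniformly in $v$. By equality in distribution, the same holds for $\sigma^{F,t}$ in $F$. Summing over $v$ gives $\Exp\,\beta_F(\sigma^{F,t})\le10r+o(n)$.

We always have $C_F(\sigma^{F,t})\ge B(F)-10N$. Thus
\[
\Exp\Big[B(F)-\max_\sigma\big(C_F(\sigma)-d\,\beta_F(\sigma)\big)\Big]\le20N+o(n),
\]
and Lemma~\ref{lem:conc} completes the proof.
\end{proof}

\subsection{Applying expansion}\label{ss:expansion}

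The last step is deterministic. As in Alon and Pra{\l}at~\cite{AP}, we check the cut condition using eigenvalues. For a graph $G$ we define $C_G$ and $\beta_G$ as for pairings.

\begin{lemma}\label{lem:expansion}
Let $G$ be a $d$-regular graph on $[n]$ whose adjacency eigenvalues, other than the largest, have absolute value at most $\lambda\le\eps d/3$. Suppose that $\sigma\in\Sigma$ satisfies
\[
k:=\frac2n\big(C_G(\sigma)-d\,\beta_G(\sigma)\big)\ge\frac d2 .
\]
Then $q(G)\ge k$.
\end{lemma}

\begin{proof}
We use the standard estimate
\begin{equation}\label{eq:mixing}
(d-\lambda)\frac{|S|(n-|S|)}n\le\partial(S)\le(d+\lambda)\frac{|S|(n-|S|)}n .
\end{equation}
It implies that $k\le(d+\lambda)/2$. To check \eqref{eq:cut} we may assume that $\sigma(S)\ge0$, by taking complements. Let $D$ be the symmetric difference of $S$ and $\sigma^{-1}(1)$, so that $\sigma(S)=n/2-|D|$.

First suppose that $|D|\ge\eps n/2$. Both $|S|$ and $n-|S|$ are at least $\sigma(S)$, so
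\[
\partial(S)\ge(d-\lambda)\Big(1-\frac{\sigma(S)}n\Big)\sigma(S)\ge\frac{(d-\lambda)(1+\eps)}2\,\sigma(S)\ge\frac{d+\lambda}2\,\sigma(S)\ge k\,\sigma(S).
\]

Now suppose that $|D|<\eps n/2$. By \eqref{eq:mixing},
\[
2e(D)=d|D|-\partial(D)\le(\lambda+d|D|/n)|D|\le\eps d|D| .
\]
In passing from $\sigma^{-1}(1)$ to $S$, an edge enters or leaves the cut precisely when it has exactly one end in $D$. Therefore
\begin{align*}
\partial(S)&=C_G(\sigma)+\sum_{v\in D}\ \sum_{w\sim v,\ w\notin D}\sigma_v\sigma_w
\ \ge\ C_G(\sigma)-\sum_{v\in D}\Big|\sum_{w\sim v}\sigma_w\Big|-2e(D)\\
&\ge C_G(\sigma)-d\,\beta_G(\sigma)-(1/2-\eps)d|D|-\eps d|D|\\
&=kn/2-d|D|/2\ \ge\ k\,\sigma(S).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gap}]
Let $G=\Gnd$. By Friedman's theorem~\cite{friedman}, a.a.s.\ all eigenvalues of $G$ other than the largest have absolute value at most $2\sqrt d\le\eps d/3$. By Lemma~\ref{lem:biased}, a.a.s.\ there is a bisection for which the number $k$ of Lemma~\ref{lem:expansion} is at least $2B(G)/n-43d\,\theta^d$. By \eqref{eq:b-bounds} this a.a.s.\ exceeds $d/2$. Hence a.a.s.
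\[
\ell(G)\le43d\,\theta^d\le(\gamma e^{6\eps})^d .
\]
As $\eps$ can be taken arbitrarily small, this completes the proof of Theorem~\ref{thm:gap}. Theorem~\ref{thm:main} follows by Lemma~\ref{lem:reduction}.
\end{proof}

\section{The exceptional degrees}\label{s:exceptional}

To compare different degrees we use contiguity; see~\cite{janson} and~\cite[Section~4.3]{wormald}. Consider a union of independent uniform perfect matchings of $[n]$, possibly together with one independent uniform pairing of degree at least~3, and suppose that its total degree is $d'\ge3$. The union is simple with probability bounded away from zero, and conditioned on this event it has the same a.a.s.\ properties as $\mathcal G_{n,d'}$. By Lemma~\ref{lem:conc}, the maximum bisection size of the unconditioned union is therefore
\begin{equation}\label{eq:contig}
\big(d'/2-b(d')+o(1)\big)n,
\end{equation}
both a.a.s.\ and in expectation.

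A fixed bisection leaves about $n$ edges of four random perfect matchings uncut, so $b(d+4)\le b(d)+1$. We need a quantitative strict inequality.

\begin{lemma}\label{lem:increment}
There is an absolute constant $c>0$ such that $b(d+4)\le b(d)+1-c/d^2$ for all $d\ge3$.
\end{lemma}

\begin{proof}
A \emph{random star} consists of the four edges $ac_1,\dots,ac_4$, where the centre $a$ and the leaves $c_1,\dots,c_4$ are independent uniform vertices. Loops and repeated edges are allowed. Let $J_t$ be the union of $F\in\Pnd$ and $t$ independent random stars. We claim that
\begin{equation}\label{eq:star}
\Exp B(J_{t+1})\ge\Exp B(J_t)+2+\frac1{6000d}\qquad\text{for } 0\le t\le n/20 .
\end{equation}

Choose a maximum bisection $\sigma$ of $J_t$ by a fixed rule. For distinct vertices $a,w$, let $\Delta_{aw}$ be the largest size of a bisection of $J_t$ which puts $a,w$ in the same part, minus the largest size of one which separates them. Let $a,a',w$ be independent uniform vertices. Each part of $\sigma$ has at least $n/4$ vertices which lie in no star. So with probability at least $1/17$ the three vertices are distinct, neither $a$ nor $a'$ lies in a star, and $\sigma_a=\sigma_w=-\sigma_{a'}$. On this event $\Delta_{aw}\ge0\ge\Delta_{a'w}$.

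For $j=1,\dots,d$ in turn, switch the $j$th point of $a$ with the $j$th point of $a'$. Each switching changes $\Delta_{aw}$ by at most $4$. On the event above, the final multigraph is $J_t$ with the labels $a,a'$ exchanged. So $\Delta_{aw}$ starts nonnegative and ends nonpositive, and $|\Delta_{aw}|\le2$ at one of the $d+1$ stages. At every stage the pairing is uniform and independent of the stars and of $a,a',w$. Hence, in $J_t$,
\[
\Pr\big(a\ne w\text{ and }|\Delta_{aw}|\le2\big)\ge\frac1{17(d+1)} .
\]

Call a vertex $v$ \emph{loose} if some bisection $\tau$ of size at least $B(J_t)-2$ satisfies $\tau_v=-\sigma_v$ and $\sum_i\sigma_i\tau_i\ge0$. If $|\Delta_{aw}|\le2$ then there is a bisection $\tau$ of size at least $B(J_t)-2$ with $\tau_a\tau_w\ne\sigma_a\sigma_w$. One of $\tau,-\tau$ then shows that $a$ or $w$ is loose. So the centre of the next star is loose with probability at least $1/(34(d+1))$.

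Let $Y$ be the number of edges of the next star which are cut by $\sigma$. Then $\Exp Y=2$ and $B(J_{t+1})\ge B(J_t)+Y$. Suppose that its centre $v$ is loose, with witness $\tau$. As $\sigma,\tau\in\Sigma$ have nonnegative inner product, at least $n/4$ vertices $i$ satisfy $\sigma_i=\tau_i=\sigma_v$. With probability at least $4^{-4}$ all four leaves are of this kind. Then $Y=0$ and $\tau$ cuts all four edges, so $B(J_{t+1})\ge B(J_t)+Y+2$. Since $2\cdot4^{-4}/(34(d+1))\ge1/(6000d)$, this proves \eqref{eq:star}.

Next we insert the stars into perfect matchings. Let $M_1,\dots,M_4$ be uniform perfect matchings of $[n]$, independent of each other and of $J_t$. To \emph{insert} an edge $vw$ into a perfect matching $M$, replace $vM(v)$ and $wM(w)$ by $vw$ and $M(v)M(w)$; if $w\in\{v,M(v)\}$ then do nothing. For uniform $M$ and fixed $v\ne w$, the result is uniform among the perfect matchings containing $vw$. So for fixed $v$ and uniform $w$, the result is a uniform perfect matching. For $j=1,\dots,4$, insert the $j$th edges of the $t$ stars into $M_j$ one after another, and call the result $M_j'$. Given $F$ and the centres, the matchings $M_1',\dots,M_4'$ are independent and uniform. Hence \eqref{eq:contig} applies, with $d'=d+4$, to their union $J'$ with $F$.

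We evaluate in $J'$ the maximum bisection $\sigma$ of $J_t$. In this paragraph all implied constants are absolute. Note that $\sigma$ is independent of $M_j$, so it cuts $n/4+O(1)$ edges of $M_j$ on average. Consider the insertion of $vw$ into the $j$th matching. Except with probability $O(t/n)$, the vertices $v,w,M_j(v),M_j(w)$ are distinct and avoid the corresponding vertices of all earlier insertions. In that case the insertion adds $vw$ and $M_j(v)M_j(w)$, and removes $vM_j(v)$ and $wM_j(w)$. Given $F$ and the stars, with $v\ne w$, each of the last three edges is cut with probability $1/2+O(1/n)$. Every other insertion changes the size by $O(1)$. Summing over the $4t$ insertions and using \eqref{eq:star}, we obtain
\begin{align*}
\Exp B(J')&\ge\Exp B(J_t)-2t+n-O(1+t^2/n)\\
&\ge\Exp B(F)+n+\frac t{6000d}-O(1+t^2/n).
\end{align*}
Take $t=\lfloor c'n/d\rfloor$ for a small absolute constant $c'>0$, divide by $n$, and apply \eqref{eq:contig}.
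\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equal}]
Put $\mu(d):=d-4b(d)$. Lemma~\ref{lem:increment} says that $\mu(d+4)\ge\mu(d)+4c/d^2$. Let $d$ be a large exceptional degree and put $j=d-4\pbis(d)$. We have $b(d)\le\pbis(d)<p^*(d)$, so Theorem~\ref{thm:main}(ii) gives $\pbis(d)<b(d)+0.9^d$. Thus
\begin{equation}\label{eq:window}
j\le\mu(d)<j+4\cdot0.9^d .
\end{equation}
Suppose that $d'>d$ is exceptional with the same value of $j$. Then $d'\equiv d\pmod4$, so
\[
\mu(d')\ge\mu(d)+4c/d^2>j+4\cdot0.9^{d'} .
\]
This contradicts \eqref{eq:window} for $d'$, and proves the first statement. By \eqref{eq:b-bounds} and \eqref{eq:window}, the integer $j$ satisfies $0<j\le2\sqrt{d\log2}$. The second statement follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:monotone}]
Take a maximum bisection of a union of $d+1$ independent uniform perfect matchings. By \eqref{eq:contig}, a.a.s.\ it leaves at least $(b(d)-o(1))n$ edges uncut in the union of any $d$ of them. Summing over the omitted matching gives $d\,b(d+1)\ge(d+1)\,b(d)$. By \eqref{eq:b-bounds}, for large $d$ we obtain
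\[
p^*(d+1)\ge b(d+1)\ge b(d)+1/5 .
\]
Also $p^*(d+1)\le d/2$, by \eqref{eq:b-bounds} and Theorem~\ref{thm:main}(ii). So Theorem~\ref{thm:main}(ii) applies in degree $d$ with $p=p^*(d+1)$.
\end{proof}

\appendix

\section{Nearly maximum bisections}\label{s:structure}

Here we prove Lemma~\ref{lem:structure}. Random switchings preserve the distribution of the pairing, so on average they cannot increase $B(F)$. We show that if (a) or (b) failed, then we could gain by choosing a member of $\cK$ after seeing the switchings. This use of invariance is in the spirit of stochastic stability for spin glasses~\cite{AC}.

Given $\alpha$, define
\[
L_1:=\lceil30/\alpha\rceil,\qquad m_1:=4\cdot20^{L_1},\qquad
\rho:=\frac1{32L_1m_1},\qquad m_0:=\big\lceil(105/\alpha)^2/\rho\big\rceil .
\]
These constants depend only on $\alpha$, and we take $d$ large in terms of them.

\subsection{The effect of random switchings}

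Let $(L,m)$ be either $(1,m_0)$ or $(L_1,m_1)$. A \emph{move} is generated by choosing a uniform vertex $a$, called its \emph{centre}, and then independently choosing uniform points $x_1,\dots,x_L$ of $a$ and uniform points $y_1,\dots,y_L$ from all $dn$ points. Take $mN$ independent moves, independent of $F$. Together they give $LmN$ couples $(x,y)=(x_j,y_j)$. Define
\[
S(\sigma):=\sum_{(x,y)}\xi_{xy}(\sigma),\qquad \bar S(\sigma):=S(\sigma)-LmN\,u(\sigma,\sigma),
\]
where every $\xi_{xy}$ is computed in the original pairing $F$. Write $\Exp_F$ for expectation with $F$ fixed. In each couple, $x$ and $y$ are independent uniform points. Hence $\Exp_F\,\xi_{xy}(\sigma)=u(\sigma,\sigma)$ and $\Exp_F\bar S(\sigma)=0$ for every fixed $\sigma\in\Sigma$.

\begin{lemma}\label{lem:nogain}
With probability at least $9/10$, the pairing $F\in\Pnd$ satisfies
\begin{equation}\label{eq:nogain}
\Exp_F\max_{\sigma\in\cK}\bar S(\sigma)\le13N .
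\end{equation}
\end{lemma}

\begin{proof}
Switch at all the couples in turn, and call the result $F'$. Then $F'$ is uniform, so $\Exp B(F')=\Exp B(F)$. Say that a couple $(x,y)$ \emph{clashes} if $y=F(x)$, or if $x$ or $y$ lies in $\{x',y',F(x'),F(y')\}$ for an earlier couple $(x',y')$. If $(x,y)$ does not clash then $x$ and $y$ still have their original partners when we reach it. So by \eqref{eq:switch}, for every $\sigma$ the quantity $|C_{F'}(\sigma)-C_F(\sigma)-S(\sigma)|$ is at most four times the number of clashes.

The coincidence $x=x'$ within one move has probability $1/d$. Every other coincidence in the definition of a clash has probability at most $1/(dn-1)$. Since $N\le n$, the expected number of clashes is at most
\[
\frac{L^2mN}d+\frac{8(LmN)^2}{dn-1}\le\frac{10L^2m^2N}d .
\]
Define
\[
\Gamma(F):=\Exp_F\max_\sigma\big(C_F(\sigma)+\bar S(\sigma)\big)-B(F).
\]
Evaluating at a fixed maximum bisection of $F$ shows that $\Gamma(F)\ge0$. We always have $|u(\sigma,\sigma)|\le1$, and a.a.s.\ $F$ is typical. Therefore
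\[
\Exp\,\Gamma(F)\le40L^2m^2N/d+(\delta+o(1))LmN\le N/10 .
\]
By Markov's inequality, $\Gamma(F)\le N$ with probability at least $9/10$. This implies \eqref{eq:nogain}, because $C_F\ge B(F)-12N$ on $\cK$.
\end{proof}

With probability at least $1/2$, the pairing $F$ is typical and satisfies \eqref{eq:nogain} for both choices of $(L,m)$. Fix such a pairing for the rest of the appendix.

Put $R(\sigma,\tau):=\frac1n\sum_v\sigma_v\tau_v$. Let $\cN_0$ be a maximal subset of $\cK$ in which any two distinct members satisfy $|R(\sigma,\tau)|\le1-2\rho$, and let $\cN:=\cN_0\cup(-\cN_0)\subseteq\cK$. For $\tau\in\cN$, let $\cC_\tau$ consist of the members of $\cK$ which differ from $\tau$ on at most $\rho n$ vertices. By maximality of $\cN_0$, these sets cover $\cK$. It remains to check (a) and (b).

\subsection{The number of clusters}

The next lemma gives (a). It is a form of Sudakov minoration (see~\cite{LT}), which we prove directly.

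\begin{lemma}\label{lem:clusters}
We have $|\cN_0|<2^{\lceil\alpha N\rceil}$.
\end{lemma}

\begin{proof}
Take $(L,m)=(1,m_0)$, so that a move is a couple of independent uniform points $x,y$. Write
\[
\xi_{xy}(\sigma)=\tfrac12\big(\sigma_x\sigma_{F(x)}+\sigma_y\sigma_{F(y)}\big)-\tfrac12\psi_\sigma,
\qquad\text{where }\ \psi_\sigma:=\sigma_x\sigma_{F(y)}+\sigma_y\sigma_{F(x)} .
\]
The variable $\psi_\sigma$ has conditional mean zero given $x$, and also given $y$. Expanding the product gives $\Exp_F(\psi_\sigma\psi_\tau)=2R(\sigma,\tau)^2+2u(\sigma,\tau)^2$. So for distinct $\sigma,\tau\in\cN_0$, the variance $\nu$ of $\xi_{xy}(\sigma)-\xi_{xy}(\tau)$ satisfies
\[
\nu\ge\tfrac14\Exp_F(\psi_\sigma-\psi_\tau)^2\ge1-R(\sigma,\tau)^2-u(\sigma,\tau)^2\ge2\rho-\delta^2\ge\rho .
\]

Let $Q$ be the contribution of a block of $m_0$ moves to $\bar S(\sigma)-\bar S(\tau)$. It is a sum of $m_0$ independent centred variables, each with variance $\nu$ and absolute value at most $6$. As $m_0\nu\ge36$,
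\[
\Exp_FQ^4\le36m_0\nu+3(m_0\nu)^2\le4(m_0\nu)^2 .
\]
H\"older's inequality gives $\Exp_F|Q|\ge(\Exp_FQ^2)^{3/2}/(\Exp_FQ^4)^{1/2}\ge\frac12\sqrt{m_0\rho}$. For any real $z$ we have $|z|\le\Exp_F|z+Q|$, and hence
\begin{equation}\label{eq:match}
\Exp_F|z+Q|\ge\tfrac12\Exp_F|Q|\ge\tfrac14\sqrt{m_0\rho}\, .
\end{equation}

Let $s=\lceil\alpha N\rceil\le N$ and suppose that $|\cN_0|\ge2^s$. We run a knockout tournament with $s$ rounds on $2^s$ members of $\cN_0$. The \emph{score} of $\sigma$ is the contribution to $\bar S(\sigma)$ of all moves revealed so far. In each round, split the survivors into groups of two, reveal a new block of $m_0$ moves, and keep from each group a member with the larger score.

The larger of two numbers is their average plus half of their absolute difference, and the new block contributes mean zero to each score. So by \eqref{eq:match}, each round increases the expected average score of the survivors by at least $\frac18\sqrt{m_0\rho}$. The unused moves contribute mean zero for the winner. Therefore
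\[
\Exp_F\max_{\sigma\in\cK}\bar S(\sigma)\ge\tfrac18\,s\sqrt{m_0\rho}\ge\tfrac{105}8N>13N,
\]
contradicting \eqref{eq:nogain}.
\end{proof}

\subsection{The interior of a cluster}

\begin{lemma}\label{lem:inside}
For each $\tau\in\cN$, the average of $Z_\tau$ over $[n]^N$ is at most $\alpha N$.
\end{lemma}

\begin{proof}
Suppose that the average exceeds $\alpha N$, and take $(L,m)=(L_1,m_1)$. Call a vertex \emph{poor} if fewer than $d/4$ of its points lie in pairs cut by $\tau$. Since $F$ is typical,
\[
\sum_{a\in[n]}\Big|\sum_{x\in a}\tau_{F(x)}\Big|\le\delta dn .
\]
A poor vertex contributes more than $d/2$ to this sum, so at most $2\delta n$ vertices are poor.

Call a move with centre $a$ \emph{adverse} if $\xi_{x_jy_j}(\tau)=-2$ for all $j$. Equivalently, every $x_j$ and $y_j$ lies in a pair cut by $\tau$, and $\tau_{y_j}=-\tau_a$ for all $j$. There are $C_F(\tau)\ge dn/5$ suitable choices for each $y_j$. So given a centre which is not poor, a move is adverse with probability at least $20^{-L}$.

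Using extra randomness, we \emph{mark} the moves independently, in such a way that each is marked with probability exactly $20^{-L}$ given its centre. If the centre is poor, we use an independent coin. Otherwise we mark only adverse moves, using a coin whose bias depends only on the centre. Given the set of marked moves, their centres are independent and uniform. The number of marked moves is binomial with mean $4N$, so by Chebyshev's inequality it is at least $N$ with probability at least $1/2$.

Reveal which moves are marked and the centres of the marked moves, and nothing else. For $\sigma\in\cC_\tau$ let $D(\sigma):=\{v:\sigma_v\ne\tau_v\}$. Using only the revealed information, choose $\sigma\in\cC_\tau$ to maximise the number of marked moves with centre in $D=D(\sigma)$. By our assumption on $Z_\tau$, this number has expectation at least $\alpha N/2$. Recall that $|D|\le\rho n$. We bound the conditional expectation of the contribution of each move to $S(\sigma)-S(\tau)$.
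\begin{itemize}
\item \emph{Unmarked moves.} The conditional law of such a move has density at most $2$ with respect to its original law. A couple $(x,y)$ contributes zero unless one of $x,y,F(x),F(y)$ belongs to a vertex of $D$, which has conditional probability at most $8\rho$. So the move contributes at least $-32\rho L$. There are at most $mN$ such moves.

\item \emph{Marked moves with a poor centre.} Each contributes at least $-4L$, and their expected number is at most $8\delta N$.

\item \emph{Other marked moves.} These are adverse, so every couple contributes at least $0$. Suppose that the centre $a$ lies in $D$. Each $y_j$ is conditionally uniform on a set of at least $dn/5$ points, so its vertex lies outside $D$ with probability at least $1-5\rho\ge1/2$. In that case $\sigma_{x_j}=-\tau_a=\sigma_{y_j}$, so $\xi_{x_jy_j}(\sigma)=0$ and the couple contributes $2$. Hence a move of this kind with centre in $D$ contributes at least $L$.
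\end{itemize}
Adding these bounds gives
\[
\Exp_F\big(S(\sigma)-S(\tau)\big)\ge L(\alpha/2-8\delta)N-32L\delta N-32\rho LmN\ge14N-40L\delta N .
\]
Finally, $\Exp_F\bar S(\tau)=0$, while $|u(\sigma,\sigma)|$ and $|u(\tau,\tau)|$ are at most $\delta$. Hence
\[
\Exp_F\bar S(\sigma)\ge14N-(40L+2Lm)\delta N>13N
\]
for large $d$. Since $\sigma$ always lies in $\cK$, this contradicts \eqref{eq:nogain}.
\end{proof}

Lemmas~\ref{lem:clusters} and~\ref{lem:inside} give (a) and (b), which completes the proof of Lemma~\ref{lem:structure}.

\end{document}
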